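\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\def\rr{\mathbb{R}}
\def\eps{\varepsilon}
\def\vp{\varphi}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\se{\mathsf{e}}
\def\sn{\mathsf{n}}

\begin{document}

\title[Planar MHD with measure data]{The planar MHD system with measures as initial vorticity and current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider incompressible magnetohydrodynamics in the plane, with viscosity $\nu>0$ and resistivity $\eta>0$, when the initial vorticity and current are finite measures of any size. We first construct global solutions. We then show that a point vortex of circulation $\alpha$ carrying a current $\beta$ generates only one solution, the Gaussian one, if $\beta=0$ or $|\alpha|<\Lambda(\nu/\eta)|\beta|$. Here $\Lambda$ is a positive continuous function and $\Lambda(1)=1$, so that for $\nu=\eta$ the whole sub-Alfv\'enic range is covered, at all Reynolds numbers. For general measures, the solution is unique if every atom satisfies this condition, and every solution converges to the Gaussian profile for large times if the total masses satisfy it. This extends the theorems of Gallagher--Gallay and Gallay--Wayne to conducting fluids.
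\end{abstract}

\maketitle

\section{Introduction}

The Navier--Stokes equations in the plane are well understood when the initial vorticity is a finite measure. Global solutions exist \cite{Cottet,GMO}, they are unique \cite{GG}, and they converge for large times to the Lamb--Oseen vortex with the same circulation \cite{GW}. None of these results needs a smallness assumption.

The purpose of this paper is to prove such results for an electrically conducting fluid. Its velocity $u$ and magnetic field $b$ solve the magnetohydrodynamic (MHD) system
\begin{equation}\label{mhd}
\left\{\begin{array}{ll}
\partial_tu+u\cdot\nabla u-b\cdot\nabla b+\nabla p=\nu\Delta u,& t>0,\ x\in\rr^2,\\[4pt]
\partial_tb+u\cdot\nabla b-b\cdot\nabla u=\eta\Delta b,& t>0,\ x\in\rr^2,\\[4pt]
\dv u=\dv b=0,
\end{array}\right.
\end{equation}
where $\nu,\eta>0$. With $u\wedge b=u_1b_2-u_2b_1$, the vorticity $\omega=\curl u$ and the current $j=\curl b$ satisfy
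\[
\partial_t\omega+u\cdot\nabla\omega-\nu\Delta\omega=b\cdot\nabla j,\qquad
\partial_tj-\eta\Delta j=-\Delta(u\wedge b).
\]
The right-hand sides destroy the maximum principle, the $L^1$ bound and the entropy inequality on which the Navier--Stokes theory rests. The energy is infinite as soon as $\omega$ or $j$ has nonzero mass. To our knowledge, the extension of \cite{GG,GW} to \eqref{mhd} was open even for the simplest large datum, a strong current concentrated at one point of a fluid at rest.

Let $K(x)=x^\perp/(2\pi|x|^2)$ be the Biot--Savart kernel and $G_t(x)=(4\pi t)^{-1}e^{-|x|^2/4t}$. For $\alpha,\beta\in\rr$ the pair
\begin{equation}\label{vortex}
U^G(t)=(u^G,b^G)(t)=\big(\alpha K*G_{\nu t},\ \beta K*G_{\eta t}\big)
\end{equation}
is a self-similar solution of \eqref{mhd}. Its initial vorticity is $\alpha\delta_0$ and its initial current is $\beta\delta_0$. The central question is whether it is the only solution with these data.

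{\bf Functional framework.}
We write $\|\cdot\|_p$ for the norm of $L^p(\rr^2)$, $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing, $B_r$ for the disc of radius $r$ centered at the origin, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\nabla^\perp=(-\partial_2,\partial_1)$. Let $\mathbb P$ be the Leray projector. For pairs of divergence-free fields $U=(u,b)$ and $U'=(u',b')$ we set
\[
\cA U=(-\nu\Delta u,-\eta\Delta b),\qquad
\cB(U,U')=\big(\mathbb P(u\cdot\nabla u'-b\cdot\nabla b'),\ \mathbb P(u\cdot\nabla b'-b\cdot\nabla u')\big),
\]
and $S(t)=e^{-t\cA}$. Then $\langle\cB(U,U'),U'\rangle=0$, $\cB(U^G,U^G)=0$, and
\begin{equation}\label{kernel}
\|S(t)\cB(U,U')\|_q\le Ct^{-\frac12+\frac1q-\frac1p}\|U\otimes U'\|_p,\qquad 1\le p\le q\le\infty .
\end{equation}
Our initial data have the form
\begin{equation}\label{data}
U_0=(K*\omega_0,\ K*j_0)+V_0,
\end{equation}
where $\omega_0,j_0$ are finite signed measures and $V_0$ is a pair of divergence-free fields in $L^2$. The decomposition is fixed, and we put $[U_0]=|\omega_0|(\rr^2)+|j_0|(\rr^2)+\|V_0\|_2$. We work in Kato's class, with no smallness condition at $t=0$.

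\begin{definition}
A mild solution on $(0,T)$ is a function $U\in C((0,T);L^4)$ such that $\limsup_{t\to0}t^{1/4}\|U(t)\|_4<\infty$ and
\begin{equation}\label{mild}
U(t)=S(t)U_0-\int_0^tS(t-\tau)\cB(U,U)(\tau)\,d\tau,\qquad 0<t<T.
\end{equation}
It is called global if $T=\infty$.
\end{definition}

\section{Main results}

The first theorem holds for all data.

\begin{theorem}[Global existence]\label{th.exist}
Every datum \eqref{data} has a global mild solution. Every mild solution extends to a global one, is smooth for $t>0$, and satisfies
\[
\sup_{t>0}\|U(t)-S(t)U_0\|_2<\infty .
\]
If $V_0=0$, then $\omega$ and $j$ are bounded continuous functions of $t>0$ with values in $L^1$.
\end{theorem}

In \eqref{Lambda} below we define a continuous function $\Lambda:(0,\infty)\to(0,1]$ with $\Lambda(1)=1$. We say that a pair $(\alpha,\beta)\in\rr^2$ is \emph{admissible} if
\begin{equation}\label{adm}
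\beta=0\qquad\text{or}\qquad|\alpha|<\Lambda(\nu/\eta)\,|\beta| .
\end{equation}

\begin{theorem}[Uniqueness]\label{th.unique}
Assume that $(\omega_0(\{x\}),j_0(\{x\}))$ is admissible for every $x\in\rr^2$. Then the datum \eqref{data} has exactly one global mild solution.
\end{theorem}

\begin{theorem}[Large time behavior]\label{th.asym}
Assume that the total masses $\alpha=\omega_0(\rr^2)$, $\beta=j_0(\rr^2)$ form an admissible pair. Then every global mild solution with datum \eqref{data} satisfies, as $t\to\infty$,
\begin{equation}\label{asym1}
\|U(t)-S(t)U_0\|_2\to0,\qquad t^{\frac12-\frac1p}\|U(t)-U^G(t)\|_p\to0\quad(2<p\le\infty),
\end{equation}
and
\begin{equation}\label{asym2}
t^{1-\frac1p}\big(\|\omega(t)-\alpha G_{\nu t}\|_p+\|j(t)-\beta G_{\eta t}\|_p\big)\to0\quad(2\le p\le\infty).
\end{equation}
If $V_0=0$, then \eqref{asym2} holds for $1\le p\le\infty$.
\end{theorem}

All pairs with $\alpha\beta=0$ are admissible. Hence, for any $\nu$ and $\eta$, the solution is unique whenever $\omega_0$ and $j_0$ have no common atom, and a current filament of any strength attracts all flows with the same total current and zero circulation. When $\nu=\eta$, the inequality in \eqref{adm} reads $|\alpha|<|\beta|$. It says that the vortex \eqref{vortex} is sub-Alfv\'enic, that is, $|u^G|<|b^G|$ away from the origin. Condition \eqref{adm} is homogeneous, so it does not bound the Reynolds number $|\alpha|/\nu$ or the Lundquist number $|\beta|/\eta$.

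We now compare these statements with earlier work. For finite energy, global well-posedness of \eqref{mhd} is classical \cite{DL,ST}, and decay is studied in \cite{SSS}. Miao and Yuan \cite{MY} obtained global well-posedness for large data in $\dot B^{2/p-1}_{p,r}(\rr^2)$ with $p,r<\infty$. These spaces contain neither a point vortex or current, nor the fields \eqref{vortex} with $(\alpha,\beta)\neq(0,0)$. Vorticity and current concentrated on filaments in $\rr^3$ are treated in \cite{LXZ} under a smallness assumption. When $b=0$, Theorems \ref{th.unique} and \ref{th.asym} correspond to the results of \cite{GG} and \cite{GW}, and we rely on these papers for the case $\beta=0$ of \eqref{adm}. For recent work on Navier--Stokes flows of infinite energy see \cite{AGKR,CH,GLX}. In particular, \cite{AGKR} gives numerical evidence that large scale-invariant data in the plane can have several solutions, so uniqueness is not expected to follow from scaling and dimension alone.

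The theorems leave one range open. When $|\alpha|\ge\Lambda(\nu/\eta)|\beta|>0$ we prove only Theorem \ref{th.exist}, and we do not claim that \eqref{adm} is necessary. For $\nu\ne\eta$ the value of $\Lambda$ involves a constant obtained by compactness.

The proofs go as follows. The bound in Theorem \ref{th.exist} combines Schonbek's Fourier splitting \cite{Schonbek} with a comparison to the linear flow at a much later time, a device of Gallay and Maekawa \cite{GM}. It makes the rescalings of a solution compact. Zooming out reduces Theorem \ref{th.asym} to uniqueness for Dirac data, as in \cite{Carpio}. Zooming in reduces Theorem \ref{th.unique} to the same statement together with its linearization.

The main new ingredient is a Lyapunov functional for the problem with Dirac data. The flux function of $b$ is transported and diffused, and it grows logarithmically at infinity. By the isoperimetric inequality, stirring it can only increase the mean Ohmic dissipation. On the other hand, scaling fixes the mean dissipation of energy and of cross helicity. Under \eqref{adm} these facts leave no room for a nonradial motion. The functional is built from invariants of ideal MHD, as in the energy--Casimir method \cite{HMRW}, and this is why the Reynolds numbers play no role. Arnold's functionals were applied to the viscous Oseen vortex in \cite{GS}, and symmetrization of the vorticity was used in \cite{GGL}. We also use Talenti's level set inequality \cite{Talenti} and the stability argument of Bianchi and Egnell \cite{BE}.

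Section \ref{sec.exist} contains the a priori estimates and the proof of Theorem \ref{th.exist}. Section \ref{sec.profile} treats Dirac data. Theorems \ref{th.unique} and \ref{th.asym} are proved in Sections \ref{sec.unique} and \ref{sec.asym}.

\section{Global existence}\label{sec.exist}

\subsection{A priori estimates}
We write $Y(t)=S(t)U_0$ and $V=U-Y$. The heat kernel and Biot--Savart estimates give
\begin{equation}\label{linear}
\|\nabla^kY(t)\|_p\le C[U_0]\,t^{\frac1p-\frac{k+1}2}
\end{equation}
for $k=0$, $2<p\le\infty$, and for $k\ge1$, $2\le p\le\infty$. If $V_0=0$ and $k\ge1$, all $p>1$ are allowed.

We use the standard local theory based on \eqref{kernel}. A datum in $L^4$ has a unique solution in $C([0,\tau];L^4)$, with $\tau$ depending only on its $L^4$ norm and on $\nu,\eta$. For a mild solution, \eqref{kernel} with $p=q=2$ shows that $M_0:=\limsup_{t\to0}\|V(t)\|_2$ is finite. By parabolic regularity $V\in C^\infty((0,T);H^k)$ for all $k$, and
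\begin{equation}\label{energyV}
\frac12\frac d{dt}\|V\|_2^2+\langle\cA V,V\rangle=-\langle\cB(U,Y),V\rangle .
\end{equation}

\begin{proposition}\label{prop.bound}
Every mild solution extends to a global one, and for $k\ge0$
\begin{equation}\label{bounds}
t^{\frac k2}\|\nabla^kV(t)\|_2+t^{-\frac14}\|V(t)\|_{4/3}+t^{\frac13}\|\nabla V(t)\|_{3/2}\le C_k,\qquad t>0,
\end{equation}
where $C_k$ depends only on $k,\nu,\eta$ and on upper bounds for $[U_0]$ and $M_0$.
\end{proposition}

\begin{proof}
{\bf Step I. The $L^2$ bound.}
Let $M$ be large, $\kappa=M^2$, $Y_\kappa(t)=Y(\kappa t)$ and $Z=U-Y_\kappa$. The constants below do not depend on $M$. Since $\|\cA Y(\tau)\|_2\le C/\tau$,
\begin{equation}\label{ZV}
\|Z(t)-V(t)\|_2\le C\log M .
\end{equation}
Thus $\|Z\|_2<M$ near $t=0$. Suppose that there is a first time $t$ with $\|Z(t)\|_2=M$. Then $\|V\|_2\le2M$ on $(0,t]$. We estimate $V\otimes V$ in $L^1$, and the rest of $U\otimes U$ in $L^2$, where its norm is at most $CM\tau^{-1/2}$. By \eqref{mild} and \eqref{kernel},
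\begin{equation}\label{low}
\|S(\theta t)V(t)\|_2\le C\Big(\frac{M^2}\theta+\frac M{\sqrt\theta}\Big),\qquad\theta\ge1 .
\end{equation}
Together with \eqref{ZV} this gives
\[
\|S(M^{3/2}t)Z(t)\|_2\le C\sqrt M,\qquad\|S(\kappa t/2)Z(t)\|_2\le C\log M .
\]
By Plancherel's theorem,
\begin{equation}\label{split}
\|f\|_2^2-\|S(\theta t)f\|_2^2\le2\theta t\,\langle\cA f,f\rangle,\qquad f\in H^1 .
\end{equation}
Taking $\theta=M^{3/2}$ we find $t\langle\cA Z,Z\rangle\ge\sqrt M/4$. Now
\[
\partial_tZ+\cA Z+\cB(U,Z)+\cB(Z+Y_\kappa,Y_\kappa)=(\kappa-1)\cA Y_\kappa ,
\]
and by \eqref{linear}
\begin{gather*}
t|\langle\cB(Z+Y_\kappa,Y_\kappa),Z\rangle|\le C(M^2+M)/\kappa\le C,\\
\kappa t|\langle\cA Y_\kappa,Z\rangle|=\kappa t|\langle\cA Y(\kappa t/2),S(\kappa t/2)Z\rangle|\le C\log M .
\end{gather*}
Hence $\frac t2\frac d{dt}\|Z\|_2^2\le-\sqrt M/4+C\log M<0$ for large $M$, which contradicts the choice of $t$. Therefore $\|V\|_2\le2M$ on $(0,T)$, and \eqref{low} holds for all $t$.

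{\bf Step II. The other bounds.}
The scaling $U\mapsto LU(L^2t,Lx)$ preserves $[U_0]$ and $M_0$, so it suffices to consider $t=1<T$. On $[1/2,1]$ the field $Y$ is bounded and $\nabla Y$ is bounded in every $H^k$. Identity \eqref{energyV} bounds $\int_{1/2}^1\|\nabla V\|_2^2$. Ladyzhenskaya's inequality gives
\[
\frac d{dt}\|\nabla V\|_2^2+c\|\nabla^2V\|_2^2\le C(1+\|\nabla V\|_2^2)^2,
\]
so the uniform Gronwall lemma bounds $\|\nabla V\|_2$ on $[3/4,1]$. Higher derivatives follow by the usual induction. In particular $t^{1/4}\|U\|_4\le C$, and $U$ extends globally.

Next, $\|U\otimes U\|_{4/3}\le Ct^{-1/4}$, so \eqref{mild} gives the $L^{4/3}$ bound. The last term of \eqref{bounds} is controlled by the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|\nabla V\|_{3/2}\le C\|V\|_{4/3}^{2/3}\|\nabla^3V\|_2^{1/3}.\qedhere
\end{equation}
\end{proof}

\begin{remark}\label{rem.lin}{\rm
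Let $U^1,U^2$ be global mild solutions and let $D\in L^\infty(0,T;L^2)$ solve
\begin{equation}\label{lin.eq}
D(t)=-\int_0^tS(t-\tau)\big(\cB(U^1,D)+\cB(D,U^2)\big)(\tau)\,d\tau .
\end{equation}
Then $D$ satisfies \eqref{bounds} with right-hand side $C_k\sup_{\tau\le t}\|D(\tau)\|_2$. Indeed, $\|\nabla^kU^i\|_\infty\le Ct^{-(k+1)/2}$, so linear parabolic smoothing on $[t/2,t]$ bounds the first term. The others follow from $\|U^i\otimes D\|_{4/3}\le\|U^i\|_4\|D\|_2$ and \eqref{GN}.}
\end{remark}

\subsection{Compactness and existence}

\begin{lemma}\label{lem.compact}
Let $U_n$ be global mild solutions for which $[U_{0n}]$ and $\sup_t\|V_n(t)\|_2$ are bounded. Assume that $\omega_{0n}\to\omega_0$ and $j_{0n}\to j_0$ vaguely, and that $V_{0n}\rightharpoonup V_0$ in $L^2$. Then a subsequence of $U_n$ converges locally uniformly in $(0,\infty)\times\rr^2$ to a global mild solution with datum \eqref{data}.
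\end{lemma}

\begin{proof}
By \eqref{linear}, \eqref{bounds} and the equation, the Arzel\`a--Ascoli theorem applies, and the limit $U$ satisfies $\|U(t)\|_4\le Ct^{-1/4}$. A divergence-free field in $L^4$ is determined by its curl, so $S(t)U_{0n}\rightharpoonup S(t)U_0$ in $L^4$. For each $\tau$ we have $U_n\otimes U_n\rightharpoonup U\otimes U$ in $L^2$, with norms at most $C\tau^{-1/2}$. We pass to the limit in \eqref{mild} by dominated convergence. Continuity in $L^4$ then follows from \eqref{mild}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.exist}]
The data $S(1/n)U_0$ belong to $L^4$ and have size at most $[U_0]$. Their local solutions have $M_0=0$. Proposition \ref{prop.bound} and Lemma \ref{lem.compact} give existence and the $L^2$ bound.

Let $V_0=0$. The curl removes the projector from \eqref{mild}, and $\cB(U^G,U^G)=0$. Hence, for any $\alpha,\beta$,
\begin{equation}\label{L1}
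\|\curl V(t)\|_1\le C\int_0^t(t-\tau)^{-1/2}\|\nabla(U\otimes U-U^G\otimes U^G)(\tau)\|_1\,d\tau .
\end{equation}
We have $\|U\|_3\|\nabla U\|_{3/2}\le C\tau^{-1/2}$, and likewise for $U^G$. So the Duhamel integral for $\curl V$ is bounded and continuous in $L^1$. The same is true of $\curl Y$.
\end{proof}

\section{Self-similar profiles}\label{sec.profile}

The aim of this section is the following result.

\begin{theorem}\label{th.dirac}
Let $(\alpha,\beta)$ be admissible.

i) The only global mild solution with datum $(\alpha K,\beta K)$ is $U^G$.

ii) If $D\in L^\infty(0,1;L^2)$ solves \eqref{lin.eq} with $U^1=U^2=U^G$, then $D=0$.
\end{theorem}

The case $\beta=0$ is treated at the end. Until then we assume $\beta\ne0$ and replace $U(t,x)$ by $\frac{4\pi}\beta U(t/\eta,x)$. Writing $\nu$ for $\nu/\eta$, we are reduced to
\begin{equation}\label{normalized}
\partial_tU+\cA U+R\,\cB(U,U)=0,\qquad\eta=1,\qquad(\alpha,\beta)=(4\pi\lambda,4\pi),
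\end{equation}
where $R\in\rr$ is arbitrary and $\lambda$ is the original ratio $\alpha/\beta$.

\subsection{Flux functions and rearrangements}
The function
\[
E(m)=\int_0^m\frac{1-e^{-z}}z\,dz
\]
is an increasing diffeomorphism of $\rr$. For $m>0$ we have $E(m)=\log m+\gamma+\int_m^\infty e^{-z}\frac{dz}z$, where $\gamma\in(0,1)$ is Euler's constant. Define $J$ by $J(E(m))=e^{-m}$, and set
\[
a_G(\xi)=E(|\xi|^2/4),\qquad j_G=\Delta a_G=e^{-|\xi|^2/4}=J(a_G).
\]
Then $b^G(1)=\nabla^\perp a_G$ and
\begin{equation}\label{steady}
j_G-1+\tfrac12\xi\cdot\nabla a_G=0 .
\end{equation}

We recall Nash's estimate, see \cite{CL}. There is an absolute constant $C_N$ such that solutions of $\partial_tf+u\cdot\nabla f=\Delta f$, with $u$ smooth, bounded and divergence free, satisfy $\|f(t)\|_\infty\le C_Nt^{-1}\|f(0)\|_1$. Put $\ell_0=2+8\pi C_N$. Let $\cP$ be the set of $a\in C^\infty(\rr^2)$ such that $a-a_G\in L^\infty$, $\nabla(a-a_G)\in H^1$, and
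\begin{equation}\label{class}
a\ge-\ell_0,\qquad|\{a<\ell\}|\le4\pi e^{\ell+1}\quad\text{for all }\ell\in\rr .
\end{equation}
This set is invariant under translations. Its elements satisfy $\|\nabla^2a\|_2=\|\Delta a\|_2$.

A \emph{label} is a measurable map $m:\rr^2\to[0,\infty)$ with $|\{m<z\}|=4\pi z$ for all $z>0$. An example is $|\xi|^2/4$. For $a\in\cP$ let $\mu(\ell)=|\{a<\ell\}|/4\pi$, and let $a^*$ be the increasing rearrangement of $a$, that is, the generalized inverse of $\mu$. There is a label with $a=a^*(m)$ a.e., which we call \emph{adapted} to $a$. It equals $\mu(a)$ outside the level sets of positive measure, and on these sets it fills the jumps of $\mu$. With $m$ adapted to $a$ we define
\[
\cC(a)=\int ae^{-m},\qquad N(a)=\|a-E(m)\|_2,\qquad\rho(a)=\|\Delta a-e^{-m}\|_2,
\]
and $\delta(a)=(\rho(a)^2+N(a)^2)^{1/2}$. Since $\Delta a=0$ a.e.\ on each level set, these quantities do not depend on the choice of $m$. They are invariant under translations. As $J$ is Lipschitz on $[-\ell_0,\infty)$,
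\begin{equation}\label{residual}
\|\Delta a-J(a)\|_2\le C\delta(a).
\end{equation}
By the Hardy--Littlewood inequality and the fact that rearrangement is a contraction in $L^2$ \cite[Theorems 3.4 and 3.5]{LL}, applied to $(\ell-a)_+$ with $\ell\to\infty$, every label $m'$ satisfies
\begin{equation}\label{minimal}
\cC(a)\le\int ae^{-m'},\qquad N(a)\le\|a-E(m')\|_2 .
\end{equation}

\begin{lemma}\label{lem.iso}
If $a\in\cP$ and $m$ is adapted to $a$, then $\int(m-1)e^{-m}a\le\int e^{-m}\Delta a$.
\end{lemma}

\begin{proof}
Let $I(\ell)=\int_{\{a\le\ell\}}\Delta a$. This is a continuous function. At a regular value $\ell$,
\[
I(\ell)=\int_{\{a=\ell\}}|\nabla a|,\qquad4\pi\mu'(\ell)=\int_{\{a=\ell\}}|\nabla a|^{-1}.
\]
By Sard's theorem $I\ge0$ everywhere. The Cauchy--Schwarz and isoperimetric inequalities give $I\mu'\ge4\pi\mu$ a.e. We apply Fubini's theorem and discard the singular part of the positive measure $-d(e^{-\mu})$:
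\[
\int e^{-m}\Delta a=\int e^{-\mu(a)}\Delta a=-\int_\rr I\,d(e^{-\mu})\ge\int_\rr I\mu'e^{-\mu}\,d\ell\ge4\pi\int_\rr\mu e^{-\mu}\,d\ell .
\]
Since $\int_\mu^\infty(z-1)e^{-z}dz=\mu e^{-\mu}$, the layer cake formula shows that the last expression equals $4\pi\int_0^\infty(z-1)e^{-z}a^*(z)\,dz=\int(m-1)e^{-m}a$.
\end{proof}

\subsection{Stability of the Gaussian current}
We show that $\delta(a)$ controls the distance from $a$ to the translates of $a_G$, in the Hilbert space $X$ with norm
\[
\|\vp\|_X=\big(\|\nabla^2\vp\|_2^2+\|\vp\|_{L^2(B_1)}^2\big)^{1/2}.
\]
By the Poincar\'e and Sobolev inequalities, on each disc $B$ of radius $r$ a function $\vp\in X$ has an affine approximation $\pi_B$ with
\begin{equation}\label{affine}
\|\vp-\pi_B\|_{L^\infty(B)}+\|\nabla(\vp-\pi_B)\|_{L^2(B)}+r^{\frac12}\|\nabla(\vp-\pi_B)\|_{L^4(B)}\le Cr\|\nabla^2\vp\|_{L^2(B)} .
\end{equation}
If $B=B_r$ and $r\ge1$, restriction to $B_1$ shows that the coefficients of $\pi_B$ are at most $Cr\|\vp\|_X$. Therefore
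\begin{equation}\label{growth}
\|\vp\|_{L^\infty(B_r)}+\|\nabla\vp\|_{L^2(B_r)}+\|\nabla\vp\|_{L^4(B_r)}\le Cr^2\|\vp\|_X,\qquad r\ge1 .
\end{equation}
For $p\in C^2(\rr)$ let $\|p\|_*=\sup_{\ell\ge-\ell_0}e^{5\ell}(|p|+|p'|+|p''|)(\ell)$. Note that $e^{-a_G}\le C\langle\xi\rangle^{-2}$.

\begin{lemma}\label{lem.tail}
Every $a\in\cP$ satisfies
\begin{equation}\label{crude}
\int e^{-2a}\big(1+|\Delta a|^2+|\nabla a|^4\big)\le C\big(1+\|\Delta a\|_2^2\big).
\end{equation}
Let $\vp=a-a_G$, assume that $\eps=\|\vp\|_X\in(0,1]$, and put $L=\eps^{-1/2}$. Then
\begin{equation}\label{tail}
|\vp|\le C\ \text{ in }B_L,\qquad e^{-a}+e^{-a_G}\le C\eps\ \text{ outside }B_L,
\end{equation}
and
\begin{equation}\label{taylor}
\|p(a)-p(a_G)-p'(a_G)\vp\|_{L^1\cap L^2}\le C\|p\|_*\eps^2 .
\end{equation}
All the constants are absolute.
\end{lemma}

\begin{proof}
By \eqref{class}, $e^{-a}\le C$ and $\int e^{-2a}\le C$. An integration by parts gives
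\[
\int e^{-a}|\nabla a|^4=\int e^{-a}\dv(|\nabla a|^2\nabla a)\le C\|\nabla^2a\|_2\Big(\int e^{-a}|\nabla a|^4\Big)^{1/2},
\]
and \eqref{crude} follows.

The first bound in \eqref{tail} comes from \eqref{growth}. Let $|\xi_0|\ge L$ and let $B$ be the disc of center $\xi_0$ and radius $L/2$. Then $\|\nabla^2a\|_{L^2(B)}\le C/L$. An affine function is at most its central value on half of $B$. So \eqref{affine}, applied to $a$, gives $a<a(\xi_0)+C$ on half of $B$. By \eqref{class}, $L^2\le Ce^{a(\xi_0)}$, which proves \eqref{tail}.

In $B_L$ the function in \eqref{taylor} is bounded by $C\|p\|_*\langle\xi\rangle^{-10}\vp^2\le C\|p\|_*\eps^2\langle\xi\rangle^{-6}$. Outside $B_L$ it is bounded by $C\|p\|_*(\eps^3e^{-2a}+\eps^3e^{-2a_G}+\eps\langle\xi\rangle^{-8})$. This gives \eqref{taylor}.
\end{proof}

For $a\in\cP$ let $d(a)=\min_{y\in\rr^2}\|a(\cdot+y)-a_G\|_X$. The minimum exists because $a$ tends to infinity.

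\begin{lemma}\label{lem.stab}
There are absolute constants $\delta_*>0$ and $C$ such that $d(a)\le C\delta(a)\le1$ for all $a\in\cP$ with $\delta(a)\le\delta_*$.
\end{lemma}

\begin{proof}
{\bf Step I. If $\delta(a_n)\to0$ then $d(a_n)\to0$.}
It suffices to prove this along a subsequence. Translate $a_n$ so that its minimum is attained at $0$. The monotone functions $a_n^*$ satisfy $a_n^*-E\to0$ in $L^2(0,\infty)$, hence pointwise. Thus $-\ell_0\le a_n(0)\le o(1)$. By \eqref{residual} and \eqref{class}, $\|\nabla^2a_n\|_2$ is bounded. The affine approximation of $a_n$ on $B_1$ is bounded at $0$ and bounded below on $B_1$, so it is bounded. Therefore a subsequence of $a_n$ converges locally uniformly to a solution $a$ of $\Delta a=J(a)$. It is smooth, $a(0)\le0$, and by Fatou's lemma
\begin{equation}\label{distr}
|\{a<\ell\}|\le|\{a_G<\ell\}|\qquad\text{for all }\ell .
\end{equation}
Since $J$ is positive and decreasing, \eqref{distr} yields $\int_{B_r}\Delta a\le\int_{B_r}\Delta a_G$ for all $r$. As $a(0)\le a_G(0)$, the circular means of $a$ are at most $a_G$. If $\ell$ is the value of $a_G$ on $\partial B_r$, we obtain
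\[
\int_{B_r}(\ell-a)\ge\int(\ell-a_G)_+\ge\int(\ell-a)_+ .
\]
Hence $a\le\ell$ in $B_r$ and $a\ge\ell$ outside. So $a=\ell$ on $\partial B_r$, which means that $a=a_G$.

Now $J(a_n)\to j_G$ pointwise, and $\|J(a_n)\|_2\to\|j_G\|_2$ because $N(a_n)\to0$. Thus $J(a_n)\to j_G$ in $L^2$. By \eqref{residual}, $\|\nabla^2(a_n-a_G)\|_2=\|\Delta a_n-j_G\|_2\to0$.

{\bf Step II. Linearization.}
If the lemma fails, there are $a_n\in\cP$ with $\delta(a_n)\to0$, $\eps_n=d(a_n)>0$ and $\delta(a_n)/\eps_n\to0$. By Step I, $\eps_n\to0$. After a translation, $a_n=a_G+\eps_n\psi_n$ with $\|\psi_n\|_X=1$. Along a subsequence, $\psi_n\to\psi$ weakly in $X$ and locally uniformly. By \eqref{residual} and \eqref{taylor},
\[
\Delta\psi_n-J'(a_G)\psi_n\to0\quad\text{in }L^2 .
\]
In view of \eqref{growth}, $\Delta\psi_n$ converges in $L^2$. Hence $\psi_n\to\psi$ strongly in $X$, and $\Delta\psi=J'(a_G)\psi$.

For $p\in C_c^\infty(\rr)$ and $m_n$ adapted to $a_n$,
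\[
\Big|\int p(a_n)-\int p(a_G)\Big|=\Big|\int\big(p(a_n)-p(E(m_n))\big)\Big|\le C_pN(a_n)=o(\eps_n).
\]
By \eqref{taylor}, $\int p'(a_G)\psi=0$ for all such $p$. So the circular means of $\psi$ vanish.

Let $f(r)$ be a sine or cosine coefficient of $\psi$, of order $l\ge1$ in the polar angle. It solves $f''+f'/r-l^2f/r^2=J'(a_G)f$, and $f=O(r^l)$ at $0$. The positive function $g=\partial_ra_G=2(1-e^{-r^2/4})/r$ solves this equation for $l=1$. Thus $q=f/g$ satisfies
\[
(rg^2q')'=(l^2-1)g^2q/r .
\]
If $l=1$, then $q$ is constant, since it is bounded at $0$. Let $l\ge2$. As $J'(a_G)f$ decays exponentially, variation of constants gives $f=cr^l+O(r^{-l})$ at infinity, with the corresponding expansion for $f''$. The condition $\nabla^2\psi\in L^2$ forces $c=0$. So $q$ vanishes at $0$ and at infinity, and $q=0$ by the maximum principle.

We conclude that $\psi=y\cdot\nabla a_G$ for some $y\in\rr^2$. But then $\|a_n(\cdot-\eps_ny)-a_G\|_X=o(\eps_n)$, contrary to the definition of $\eps_n$.
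\end{proof}

\begin{proposition}\label{prop.quad}
Consider a functional
\begin{equation}\label{form}
\cT(a)=\sigma\|\Delta a\|_2^2+\sum_{i,l\ge0,\ i+l\le2}\int p_{il}(a)(\Delta a)^i|\nabla a|^{2l},
\end{equation}
with $\|\cT\|:=|\sigma|+\sum\|p_{il}\|_*<\infty$. Assume that its first variation at $a_G$ vanishes on $C_c^\infty(\rr^2)$. Then, with an absolute constant $C_*$,
\[
|\cT(a)-\cT(a_G)|\le C_*\|\cT\|\,\delta(a)^2\qquad\text{for all }a\in\cP .
\]
\end{proposition}

\begin{proof}
We may take $\|\cT\|=1$. By \eqref{residual}, $\|\Delta a\|_2\le C(1+\delta(a))$, so \eqref{crude} settles the case $\delta(a)>\delta_*$. In the other case we translate $a$ so that $\vp=a-a_G$ has norm $\eps=d(a)\le C\delta(a)\le1$. We may assume $\eps>0$, and we put $L=\eps^{-1/2}$.

The first variation is the integral of a linear combination of $\vp$, $\nabla\vp$ and $\Delta\vp$ with coefficients $O(\langle\xi\rangle^{-10})$. By \eqref{growth} and truncation, it vanishes on our $\vp$ too. It remains to bound the Taylor remainder. The first term of \eqref{form} contributes $\sigma\|\Delta\vp\|_2^2$. By \eqref{tail} and \eqref{growth}, the contribution of $B_L$ to the other terms is at most
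\[
C\int\langle\xi\rangle^{-10}\big(\vp^2+|\nabla\vp|^2+|\nabla\vp|^4+|\Delta\vp|^2\big)\le C\eps^2 .
\]
Outside $B_L$ we bound the three parts of the remainder separately. The integrands at $a$ and at $a_G$ contribute $O(\eps^3)$, by \eqref{tail} and \eqref{crude}. The linear part contributes $O(\eps L^{-6})$, by \eqref{growth}.
\end{proof}

\subsection{The function $\Lambda$}
Define smooth functions $k,M,W,\Phi_\nu$ on $\rr$ by
\begin{gather*}
k(E(m))=E(m/\nu)-E(m)+\log\nu,\qquad W(E(m))=e^{-m/\nu},\\
M=1+k',\qquad\Phi_\nu(\ell)=\frac1\nu\int_\ell^\infty MW .
\end{gather*}
The functions $k$, $W$, $\Phi_\nu$ and their derivatives decay faster than any exponential at $+\infty$, locally uniformly in $\nu$. We have $M(1-J)=1-W$. For $\nu=1$ we have $k=0$ and $\Phi_1'=-J$. Writing $U_G=(u_G,b_G)=U^G(1)$, we also have
\begin{equation}\label{uG}
u_G=\lambda\nabla^\perp\big(a_G+k(a_G)\big),\qquad\omega_G:=\curl u_G=\frac\lambda\nu W(a_G).
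\end{equation}
We introduce
\begin{align*}
Q(a)&=\nu\Delta(a+k(a))+M(a)(\Delta a-1)+1\\
&=(1+\nu)M(a)\Delta a+\nu k''(a)|\nabla a|^2-k'(a),\\
\cT_\nu(a)&=\frac1{4\nu}\|Q(a)\|_2^2+\int\big(\Phi_\nu'(a)(\Delta a-1)-\Phi_\nu(a)\big).
\end{align*}
The functional $\cT_\nu$ has the form \eqref{form}, and it depends continuously on $\nu$ in the norm of Proposition \ref{prop.quad}.

\begin{lemma}\label{lem.crit}
For every $\nu>0$ we have $Q(a_G)=2W(a_G)$ and $\cT_\nu(a_G)=2\pi$, and the first variation of $\cT_\nu$ at $a_G$ vanishes on $C_c^\infty(\rr^2)$.
\end{lemma}

\begin{proof}
In this proof $M$ and $W$ are evaluated at $a_G$. The first claim follows from $\nu\Delta(a_G+k(a_G))=W$ and $M(j_G-1)=W-1$. After an integration by parts, the second term of $\cT_\nu(a)$ equals
\[
\int\Phi_\nu'(a)\big(\Delta a-1+\tfrac12\xi\cdot\nabla a\big).
\]
By \eqref{steady} it vanishes at $a_G$, so $\cT_\nu(a_G)=\nu^{-1}\|W\|_2^2=2\pi$. Its first variation is $-\nu^{-1}\int MW(\Delta\vp+\frac12\xi\cdot\nabla\vp)$. Again by \eqref{steady}, the first variation of $Q$ is $\nu\Delta(M\vp)+M\Delta\vp-\frac12(\xi\cdot\nabla M)\vp$. Hence that of $\cT_\nu$ is
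\[
\frac1\nu\int W\Big(\nu\Delta(M\vp)-\frac12\xi\cdot\nabla(M\vp)\Big)=\frac1\nu\int M\vp\,\dv\Big(\nu\nabla W+\frac12\xi W\Big).
\]
This is zero, because $W=e^{-|\xi|^2/4\nu}$.
\end{proof}

Put $c(\nu)=C_*\|\cT_\nu-\cT_1\|$. This function is continuous and $c(1)=0$. Proposition \ref{prop.quad} gives
\begin{equation}\label{mismatch}
|\cT_\nu(a)-\cT_1(a)|\le c(\nu)\,\delta(a)^2,\qquad a\in\cP .
\end{equation}
We define
\begin{equation}\label{Lambda}
\Lambda(\nu)=\big(1+8c(\nu)\big)^{-1/2}.
\end{equation}

\subsection{The Lyapunov functional}
Assume that $|\lambda|<\Lambda(\nu)$. We consider solutions $U$ of \eqref{normalized} for $t>t_0$, of two kinds.
\begin{enumerate}
\item[(a)] $t_0=0$, and $U$ is a global mild solution with the same datum as $U^G$. We set $\vp_0=0$.
\item[(b)] $t_0>0$, and $U(t_0)=U^G(t_0)+(v_0,\nabla^\perp\vp_0)$. Here $\dv v_0=0$, the functions $v_0,\vp_0,\nabla\vp_0$ belong to $L^{4/3}$ and to every $H^n$, and $\|\vp_0\|_\infty\le\gamma$.
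\end{enumerate}
Let $D=(v,h)=U-U^G$ and
\[
\vp(t)=e^{(t-t_0)\Delta}\vp_0-R\int_{t_0}^te^{(t-\tau)\Delta}(u\wedge b)\,d\tau,\qquad
A(t,x)=\log t+E\Big(\frac{|x|^2}{4t}\Big)+\vp(t,x).
\]
Since $u\cdot\nabla b-b\cdot\nabla u=\nabla^\perp(u\wedge b)$, we have $h=\nabla^\perp\vp$, $b=\nabla^\perp A$ and
\begin{equation}\label{flux}
\partial_tA+Ru\cdot\nabla A=\Delta A .
\end{equation}
We pass to the variables $\xi=x/\sqrt t$ and $s=\log t$. The \emph{profiles} of $U,D,\omega,j,\vp$ are $\sqrt t\,U$, $\sqrt t\,D$, $t\omega$, $tj$, $\vp$, regarded as functions of $(s,\xi)$. We denote them by the same letters, and we put $a=A-\log t=a_G+\vp$.

\begin{lemma}\label{lem.class}
The profiles $D(s)$ and $\vp(s)$ are bounded in $L^{4/3}$ and in every $H^n$, uniformly in $s$. Moreover $a(s)\in\cP$.
\end{lemma}

\begin{proof}
The bounds for $D$ follow from Proposition \ref{prop.bound} and, near $t_0$ in case (b), from the regularity of the datum. In the original variables, $u^G\wedge b^G=0$ gives $|u\wedge b|\le Ct^{-1/2}|D|$. Hence $\|\vp(t)\|_p\le Ct^{1/p}$ for $p=4/3$ and $p=2$. With $\nabla^\perp\vp=h$, this proves the first claim.

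By \eqref{flux}, $(\ell-A)_+$ is a compactly supported subsolution, so its integral does not increase. We have $A\ge\log(|x|^2/4)+\gamma+\vp$. In case (b), $\gamma+\vp_0\ge0$. In case (a), $\vp(t)$ is bounded and tends to $0$ in $L^2$ as $t\to0$. In both cases
\[
\int(\ell-A(t))_+\le\int\big(\ell-\log(|x|^2/4)\big)_+=4\pi e^\ell .
\]
Therefore $|\{A(t)<\ell\}|\le4\pi e^{\ell+1}$, which after rescaling is the second condition in \eqref{class}. If $t>2t_0$, Nash's estimate on $[t/2,t]$ with $\ell=\log t$ gives $\log t-A(t)\le8\pi C_N$. If $t\le2t_0$, the maximum principle gives $A(t)\ge\log t_0-\gamma\ge\log t-2$. Thus $a\ge-\ell_0$.
\end{proof}

We measure the profiles by
\[
\se(s)=\|D(s)\|_{H^1}+\|\vp(s)\|_2,\qquad\sn(s)=\|D(s)\|_{4/3}+\|\vp(s)\|_{4/3}.
\]

\begin{proposition}\label{prop.key}
For $\theta>0$ and real numbers $s_2>s_1\ge\log t_0$,
\begin{equation}\label{key}
\int_{s_1}^{s_2}\big(\se(s)-\theta\sn(s)\big)_+^2\,ds\le C_\theta\,\se(s_1)^2 .
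\end{equation}
The constant depends only on $\theta,\nu,\lambda$ and on an upper bound for $\|D\|_{H^2}+\|\vp\|_2$ on $[s_1,s_2]$.
\end{proposition}

\begin{proof}
A dot denotes $d/ds$.

{\bf Step I. Energy and cross helicity.}
The renormalized energy and cross helicity
\[
H=\frac12\int\big(|U|^2-|U_G|^2\big),\qquad H_c=\int(u\cdot b-u_G\cdot b_G)
\]
are scale invariant, so we may differentiate them in the original variables. There, $D$ is $C^1$ in time with values in $L^{3/2}\cap L^2$, by Lemma \ref{lem.class}, interpolation and the equation, while $U^G$ is $C^1$ with values in $L^3$. The term $\cB(U,U)\in L^{3/2}$ is orthogonal to $(u,b)$ and to $(b,u)$. Since $\|j_G\|_2^2=2\pi$, $\nu\|\omega_G\|_2^2=2\pi\lambda^2$ and $(1+\nu)\int\omega_Gj_G=4\pi\lambda$, we get
\[
\dot H=-\nu\|\omega\|_2^2-\|j\|_2^2+2\pi(1+\lambda^2),\qquad\dot H_c=-(1+\nu)\int\omega j+4\pi\lambda .
\]
The profiles satisfy
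\[
\partial_s\omega=\nu\Delta\omega+\tfrac12\dv(\xi\omega)-R(u\cdot\nabla\omega-b\cdot\nabla j),\qquad
\partial_sa=j-1+\tfrac12\xi\cdot\nabla a-Ru\cdot\nabla a .
\]
The functions $k(a)$ and $\Phi_\nu(a)$ decay rapidly in $\xi$, and $b\cdot\nabla a=0$. So the terms containing $R$ cancel in
\begin{align*}
\frac d{ds}\int\omega k(a)&=\int\omega\big(\nu\Delta k(a)+k'(a)(j-1)\big),\\
\frac d{ds}\int\Phi_\nu(a)&=\int\big(\Phi_\nu'(a)(j-1)-\Phi_\nu(a)\big),
\end{align*}
and the last formula also holds for $\Phi_1$. Set
\[
F_0=H-\lambda H_c+\lambda\int\omega k(a)+\lambda^2\int(\Phi_\nu-\Phi_1)(a).
\]
The terms of $\dot F_0$ that contain $\omega$ add up to $-\nu\|\omega\|_2^2+\lambda\int\omega Q(a)$. The first term of $\cT_1(a)$ is $\|j\|_2^2$. Completing the square, we obtain
\begin{equation}\label{F0}
\dot F_0=-\nu\Big\|\omega-\frac\lambda{2\nu}Q(a)\Big\|_2^2+\lambda^2(\cT_\nu-\cT_1)(a)-(1-\lambda^2)\big(\|j\|_2^2-2\pi\big).
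\end{equation}

{\bf Step II. The rearrangement terms.}
Rearrangement is a contraction in $L^2$ and in $L^\infty$, and $\partial_tA$ is locally bounded in both spaces. Hence $\cC=\cC(a(s))$ and $N=N(a(s))$ are locally Lipschitz. We claim that for a.e.\ $s$, with $m$ adapted to $a(s)$ and $\rho=\rho(a(s))$,
\begin{equation}\label{CN}
\dot\cC\le2\int je^{-m}-4\pi,\qquad\dot N\le-\tfrac12N+\rho .
\end{equation}
By scaling we may assume that the point of differentiability is $t=1$. Let $\chi_t$ be the flow of $Ru$ in the original variables, with $\chi_1={\rm id}$. It preserves area, so $\xi\mapsto t^{-1}m(\chi_t^{-1}(\sqrt t\,\xi))$ is a label. By \eqref{minimal}, at time $t$,
\begin{align*}
\cC&\le\frac1t\int\big(A(t,\chi_t)-\log t\big)e^{-m/t}\,dx,\\
\sqrt t\,N&\le\big\|A(t,\chi_t)-\log t-E(m/t)\big\|_2,
\end{align*}
with equality at $t=1$. By \eqref{flux}, $\partial_t[A(t,\chi_t)]=(\Delta A)(t,\chi_t)$. Also $\partial_t[\log t+E(m/t)]=t^{-1}e^{-m/t}$. Taking right derivatives at $t=1$ gives the second inequality in \eqref{CN}, and
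\[
\dot\cC\le\int je^{-m}-4\pi+\int(m-1)e^{-m}a .
\]
The first inequality now follows from Lemma \ref{lem.iso}.

Since $\|e^{-m}\|_2^2=2\pi$, \eqref{CN} implies
\[
\frac d{ds}\Big(\cC+\frac{N^2}4\Big)-\|j\|_2^2+2\pi\le-\rho^2-\frac{N^2}4+\frac{N\rho}2\le-\frac18\delta(a)^2 .
\]
Let $F$ be $F_0+(1-\lambda^2)(\cC+N^2/4)$ minus its value at the vortex $U_G$. The assumption $|\lambda|<\Lambda(\nu)$ means that $(1-\lambda^2)/8>\lambda^2c(\nu)$. So \eqref{F0} and \eqref{mismatch} give
\begin{equation}\label{lyap}
\dot F\le-c_0\cD,\qquad\cD:=\Big\|\omega-\frac\lambda{2\nu}Q(a)\Big\|_2^2+\delta(a)^2,
\end{equation}
with $c_0=c_0(\nu,\lambda)>0$.

{\bf Step III. The size of $F$.}
We claim that, with $C=C(\nu)$,
\begin{equation}\label{sizeF}
-C(\se+\se^2)\le F\le C\se^2 .
\end{equation}
Using \eqref{minimal} with $m'=|\xi|^2/4$ we have $N\le\|\vp\|_2$ and
\[
-\sqrt{2\pi}\,N\le\int(a-E(m))e^{-m}=\cC(a)-\cC(a_G)\le\int j_G\vp .
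\]
The part of $F_0+(1-\lambda^2)\int j_G\vp$ that is linear in $(v,\vp)$ is
\[
\int v\cdot\Big(u_G-\lambda\nabla^\perp(a_G+k(a_G))\Big)
+\int\vp\Big(\lambda M(a_G)\omega_G+\lambda^2(\Phi_\nu'-\Phi_1')(a_G)-\lambda^2j_G\Big).
\]
It vanishes by \eqref{uG} and the definition of $\Phi_\nu$. The remainder is $O(\se^2)$, since $k'$, $k''$, $\Phi_\nu''$ and $\Phi_1''$ are bounded on $[-\ell_0,\infty)$. This proves \eqref{sizeF}.

{\bf Step IV. The dissipation controls the perturbation.}
We show that for every $\theta>0$
\begin{equation}\label{coercive}
\se\le\theta\sn+C_\theta\sqrt{\cD}.
\end{equation}
In this step $s$ is fixed, and constants may depend on a bound for $\|D\|_{H^2}+\|\vp\|_2$, which also bounds $\|\vp\|_{W^{1,\infty}}$. If $\delta(a)>\delta_*$, then $\se\le C\le C'\sqrt\cD$. Otherwise Lemma \ref{lem.stab} gives $y$ with $\|a(\cdot+y)-a_G\|_X\le C\delta(a)$. Since $a(y)\le C$ and $a\ge a_G-C$, we have $|y|\le C$. Thus
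\[
\|\vp-\zeta\|_X\le C\delta(a),\qquad\text{where }\zeta=a_G(\cdot-y)-a_G,\quad\|\zeta\|_X\le C|y| .
\]
At infinity $\zeta=-2y\cdot\xi/|\xi|^2+O(|y|/|\xi|^2)$. So, for large $r$,
\[
c|y|\sqrt{\log r}\le\|\zeta\|_{L^2(B_r)}\le\|\vp\|_2+C_r\delta(a).
\]
Consequently $\|\vp\|_X\le\theta'\|\vp\|_2+C_{\theta'}\delta(a)$ for every $\theta'>0$. The decay of the derivatives of $k$, the bound on $\|\vp\|_{W^{1,\infty}}$ and \eqref{growth} give $\|Q(a)-Q(a_G)\|_2\le C\|\vp\|_X$. Since $\omega_G=\lambda Q(a_G)/2\nu$, we deduce that
\[
\|\nabla D\|_2\le\|\omega-\omega_G\|_2+\|\Delta\vp\|_2\le C\theta'\se+C_{\theta'}\sqrt\cD .
\]
The Gagliardo--Nirenberg inequalities for $D$ and for $\vp$ give $\se\le\frac\theta2\sn+C_\theta\|\nabla D\|_2$. Choosing $\theta'$ small we get \eqref{coercive}.

{\bf Step V. Conclusion.}
By Lemma \ref{lem.class} and \eqref{sizeF}, $F$ is bounded. By \eqref{lyap}, $\cD\to0$ along a sequence $s\to+\infty$. Since $\sn$ is bounded and $\theta$ is arbitrary in \eqref{coercive}, $\se$ and $F$ tend to $0$ along that sequence. Hence
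\[
c_0\int_{s_1}^\infty\cD\,ds\le F(s_1)\le C(\nu)\,\se(s_1)^2 .
\]
Applying \eqref{coercive} on $[s_1,s_2]$ we obtain \eqref{key}.
\end{proof}

\subsection{Uniqueness for Dirac data}

\begin{proof}[Proof of Theorem \ref{th.dirac}]
{\bf Step I. Part i) for $\beta\ne0$.}
We are in case (a), so $\se$ and $\sn$ are bounded on $\rr$. By \eqref{key}, $(\se-\theta\sn)_+$ is square integrable for every $\theta$. It follows that $\liminf_{s\to-\infty}\se(s)=0$. Letting $s_1\to-\infty$ in \eqref{key} along a suitable sequence, we find $\se\le\theta\sn$ for every $\theta$. Thus $D=0$.

{\bf Step II. Part ii) for $\beta\ne0$.}
Write $D=(v,h)$ and set
\[
\vp(t)=-R\int_0^te^{(t-\tau)\Delta}(u^G\wedge h+v\wedge b^G)\,d\tau .
\]
After a rescaling, the time interval is again $(0,1]$. We have $h=\nabla^\perp\vp$. By Remark \ref{rem.lin} and the first part of the proof of Lemma \ref{lem.class}, the profiles of $D$ and $\vp$ are bounded in $L^{4/3}$ and in every $H^n$ for $s\le0$.

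Fix $t_0\in(0,1)$. For small $\eps$ let $U^\eps$ be the solution of kind (b) with $(v_0,\vp_0)=\eps(v(t_0),\vp(t_0))$, and let $D^\eps,\vp^\eps$ be its perturbations. The field $D^\eps/\eps$ solves the linearized equation with the additional term $\eps R\,\cB(D^\eps/\eps,D^\eps/\eps)$. By Duhamel's formula and Gronwall's lemma,
\[
(D^\eps,\vp^\eps)/\eps\to(D,\vp)\quad\text{in }C([t_0,1];H^2\cap L^{4/3}).
\]
In particular the profiles satisfy $\|D^\eps\|_{H^2}+\|\vp^\eps\|_2\le1$ on $[\log t_0,0]$ for small $\eps$. We divide \eqref{key} by $\eps^2$ and let $\eps\to0$. This shows that \eqref{key} holds for $(D,\vp)$, with $s_1=\log t_0$, $s_2=0$ and a constant independent of $t_0$. The argument of Step I gives $D=0$.

{\bf Step III. The case $\beta=0$.}
We return to the original units and variables, and use two known facts about the Navier--Stokes equations.
\begin{enumerate}
\item[(N1)] If $\omega\in C((0,T);L^1\cap L^\infty)$ solves the vorticity equation, is bounded in $L^1$, and tends weakly-$*$ to $\alpha\delta_0$ as $t\to0$, then $\omega=\alpha G_{\nu t}$. See \cite{GW} or \cite[Theorem 1.1]{GG}.
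\item[(N2)] In self-similar variables, the vorticity equation linearized at an Oseen vortex of any circulation generates a semigroup that decays exponentially on the functions of zero mean in $L^2(\langle\xi\rangle^6d\xi)$. See \cite[Section 4]{GW} and \cite[Section 4]{GG}.
\end{enumerate}

In part i), $b$ is bounded in $L^2$ by Proposition \ref{prop.bound}. So $b=\nabla^\perp\vp$, where $\vp(t)=-\int_0^te^{\eta(t-\tau)\Delta}(u\wedge b)\,d\tau$ satisfies $\|\vp(t)\|_2\le C\sqrt t$. This norm does not increase, because $\partial_t\vp+u\cdot\nabla\vp=\eta\Delta\vp$. Hence $b=0$. By Theorem \ref{th.exist}, $\omega$ is bounded and continuous in $L^1$. By \eqref{bounds}, $V(t)\to0$ in $L^{4/3}$ as $t\to0$, so $\omega(t)\rightharpoonup\alpha\delta_0$. We conclude by (N1).

In part ii), the same argument with $u^G$ in place of $u$ gives $h=0$. Then $w=\curl v$ satisfies
\[
w(t)=-\int_0^t\dv e^{\nu(t-\tau)\Delta}\big(u^Gw+\alpha G_{\nu\tau}v\big)\,d\tau .
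\]
By Remark \ref{rem.lin}, the expression in parentheses has $L^1$ norm at most $C\tau^{-1/2}$. So $w$ is bounded in $L^1$ and has zero mean. Since $|u^G|\le C/(|x|+\sqrt\tau)$, the same formula gives by induction
\[
\|(|x|+\sqrt t)^nw(t)\|_1\le C_nt^{n/2},\qquad n\ge0 .
\]
Also $\|w(t)\|_\infty\le C/t$. Thus the profile of $w$ is bounded in $L^2(\langle\xi\rangle^6d\xi)$ for $s\le0$. Applying (N2) from an initial time tending to $-\infty$ gives $w=0$, and so $v=0$.
\end{proof}

\section{Uniqueness for general measures}\label{sec.unique}

\begin{proof}[Proof of Theorem \ref{th.unique}]
Let $U^1,U^2$ be global mild solutions with the same datum. Their difference $D$ solves \eqref{lin.eq}. By \eqref{bounds}, the quantities
\[
d_2(t)=\sup_{\tau\le t}\|D(\tau)\|_2,\qquad d_\infty(t)=\sup_{\tau\le t}\sqrt\tau\,\|D(\tau)\|_\infty
\]
are finite. Since $\|U^i\otimes D\|_2\le C\tau^{-1/4}\|D\|_2^{1/2}\|D\|_\infty^{1/2}$, estimate \eqref{kernel} gives $d_2\le C(d_2d_\infty)^{1/2}$. Hence $d_2\le Cd_\infty$.

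If $d_\infty(t)=0$ for some $t>0$, then $D=0$ by uniqueness in $L^4$. Otherwise there are $t_n\to0$ and $x_n\in\rr^2$ with $\sqrt{t_n}\,|D(t_n,x_n)|\ge d_\infty(t_n)/2>0$. We set
\[
U_n^i(t,x)=\sqrt{t_n}\,U^i(t_nt,x_n+\sqrt{t_n}\,x),\qquad D_n=\frac{U_n^1-U_n^2}{d_\infty(t_n)} .
\]

\textit{Step I. The limit of $U^i_n$.}
Along a subsequence, $x_n$ tends to infinity or to a point $x_*$. Fix $r>0$. The $L^2$ norm of $V_0$ on the disc $x_n+\sqrt{t_n}B_r$ tends to $0$. So do the total variations of $\omega_0$ and $j_0$ on this disc, once the point $x_*$ is removed. Hence, along a further subsequence, the rescaled $V_0$ tends weakly to $0$ and the rescaled measures tend vaguely to $(\alpha\delta_y,\beta\delta_y)$ for some $y\in\rr^2$. Here $(\alpha,\beta)$ is either $(0,0)$ or $(\omega_0(\{x_*\}),j_0(\{x_*\}))$, so it is admissible. By Lemma \ref{lem.compact} and Theorem \ref{th.dirac} i), both $U_n^1$ and $U_n^2$ converge locally uniformly to $U^G(t,x-y)$.

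\textit{Step II. The limit of $D_n$.}
The fields $D_n$ are bounded in $L^\infty(0,1;L^2)$, and $|D_n(1,0)|\ge1/2$. By Remark \ref{rem.lin} and the equation, a subsequence converges locally uniformly in $(0,1]\times\rr^2$ to some $D_\infty\in L^\infty(0,1;L^2)$, and $D_\infty\ne0$. The products $U_n^i\otimes D_n$ converge weakly in $L^2$ at each time, with norms at most $C\tau^{-1/2}$. Thus $D_\infty(t,x+y)$ solves \eqref{lin.eq} with $U^1=U^2=U^G$. This contradicts Theorem \ref{th.dirac} ii).
\end{proof}

\section{The asymptotic behavior}\label{sec.asym}

\begin{proof}[Proof of Theorem \ref{th.asym}]
\textit{Step I. The linear part.}
As $t\to\infty$ we have $\|S(t)V_0\|_2\to0$ and $\|G_t*\omega_0-\alpha G_t\|_1\to0$, and similarly for $j_0$. Thus $[Y(t)-U^G(t)]\to0$. Applying \eqref{linear} to the datum $(Y-U^G)(t/2)$, we obtain
\begin{equation}\label{linlimit}
t^{\frac{k+1}2-\frac1p}\|\nabla^k(Y-U^G)(t)\|_p\to0
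\end{equation}
for all $k$ and $p$ allowed in \eqref{linear}.

\textit{Step II. The rescaled solutions.}
Let $U^L(t,x)=LU(L^2t,Lx)$, and define $Y^L$, $V^L$ in the same way. As $L\to\infty$, the rescaled measures converge to $(\alpha\delta_0,\beta\delta_0)$ and the rescaled $V_0$ converges weakly to $0$. By Lemma \ref{lem.compact} and Theorem \ref{th.dirac} i), $U^L\to U^G$ locally uniformly. So $V^L(1)$ is bounded in $L^2$ and tends to $0$ locally uniformly, while $\nabla Y^L(1)$ converges strongly in $L^2$ by \eqref{linlimit}. Therefore, at $t=L^2$,
\begin{equation}\label{production}
t|\langle\cB(U,Y),V\rangle|\le C\|U^L(1)\|_\infty\int|\nabla Y^L(1)|\,|V^L(1)|\to0 .
\end{equation}

\textit{Step III. Decay in $L^2$.}
Let $\eps>0$. By \eqref{low} there is $\theta$ such that $\|S(\theta t)V(t)\|_2\le\eps/2$ for all $t$. Whenever $\|V(t)\|_2\ge\eps$, \eqref{energyV}, \eqref{split} and \eqref{production} give
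\[
t\frac d{dt}\|V\|_2^2\le-\frac{3\eps^2}{4\theta}+o(1),\qquad t\to\infty .
\]
Hence $\|V(t)\|_2$ eventually falls below $\eps$ and stays there. This proves that $\|V(t)\|_2\to0$. By interpolation with \eqref{bounds}, $t^{k/2}\|\nabla^kV(t)\|_2\to0$ for all $k$. Together with \eqref{linlimit}, this gives \eqref{asym1}, and \eqref{asym2} for $p\ge2$.

\textit{Step IV. Convergence in $L^1$.}
Let $V_0=0$. By Step III, \eqref{GN} and \eqref{linlimit}, the bounded quantity
\[
\sqrt\tau\,\|\nabla(U\otimes U-U^G\otimes U^G)\|_1\le C\big(\tau^{1/6}\|U-U^G\|_3+\tau^{1/3}\|\nabla(U-U^G)\|_{3/2}\big)
\]
tends to $0$ as $\tau\to\infty$. By \eqref{L1} and dominated convergence, $\|\curl V(t)\|_1\to0$. With Step I this gives \eqref{asym2} for $p=1$. The range $1<p<2$ follows by interpolation.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGKR} D. Albritton, J. Guillod, M. Korobkov and X. Ren, Forward self-similar solutions to the 2D Navier--Stokes equations, arXiv:2601.03161.

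\bibitem{BE} G. Bianchi and H. Egnell, A note on the Sobolev inequality, \emph{J. Funct. Anal.} 100 (1991), 18--24.

\bibitem{CL} E. A. Carlen and M. Loss, Optimal smoothing and decay estimates for viscously damped conservation laws, with applications to the 2-D Navier--Stokes equation, \emph{Duke Math. J.} 81 (1995), 135--157.

\bibitem{Carpio} A. Carpio, Asymptotic behavior for the vorticity equations in dimensions two and three, \emph{Comm. Partial Differential Equations} 19 (1994), 827--872.

\bibitem{CH} A. Cheskidov and H. Hou, Global existence of smooth solutions to the Navier--Stokes equations for initial data with infinite energy, arXiv:2610.18797.

\bibitem{Cottet} G.-H. Cottet, \'Equations de Navier--Stokes dans le plan avec tourbillon initial mesure, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 303 (1986), 105--108.

\bibitem{DL} G. Duvaut and J.-L. Lions, In\'equations en thermo\'elasticit\'e et magn\'etohydrodynamique, \emph{Arch. Rational Mech. Anal.} 46 (1972), 241--279.

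\bibitem{GG} I. Gallagher and Th. Gallay, Uniqueness for the two-dimensional Navier--Stokes equation with a measure as initial vorticity, \emph{Math. Ann.} 332 (2005), 287--327.

\bibitem{GGL} I. Gallagher, Th. Gallay and P.-L. Lions, On the uniqueness of the solution of the two-dimensional Navier--Stokes equation with a Dirac mass as initial vorticity, \emph{Math. Nachr.} 278 (2005), 1665--1672.

\bibitem{GM} Th. Gallay and Y. Maekawa, Long-time asymptotics for two-dimensional exterior flows with small circulation at infinity, \emph{Anal. PDE} 6 (2013), 973--991.

\bibitem{GS} Th. Gallay and V. \v Sver\'ak, Arnold's variational principle and its application to the stability of planar vortices, \emph{Anal. PDE} 17 (2024), 681--722.

\bibitem{GW} Th. Gallay and C. E. Wayne, Global stability of vortex solutions of the two-dimensional Navier--Stokes equation, \emph{Comm. Math. Phys.} 255 (2005), 97--129.

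\bibitem{GMO} Y. Giga, T. Miyakawa and H. Osada, Two-dimensional Navier--Stokes flow with measures as initial vorticity, \emph{Arch. Rational Mech. Anal.} 104 (1988), 223--250.

\bibitem{GLX} C. Gui, H. Liu and C. Xie, On the forward self-similar solutions to the two-dimensional Navier--Stokes equations, arXiv:2601.03833.

\bibitem{HMRW} D. D. Holm, J. E. Marsden, T. Ratiu and A. Weinstein, Nonlinear stability of fluid and plasma equilibria, \emph{Phys. Rep.} 123 (1985), 1--116.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{LXZ} F. Liu, S. Xi and S. Zhu, Global mild solutions to three-dimensional magnetohydrodynamic system in Morrey spaces, arXiv:2003.10786.

\bibitem{MY} C. Miao and B. Yuan, On the well-posedness of the Cauchy problem for an MHD system in Besov spaces, \emph{Math. Methods Appl. Sci.} 32 (2009), 53--76.

\bibitem{Schonbek} M. E. Schonbek, $L^2$ decay for weak solutions of the Navier--Stokes equations, \emph{Arch. Rational Mech. Anal.} 88 (1985), 209--222.

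\bibitem{SSS} M. E. Schonbek, T. P. Schonbek and E. S\"uli, Large-time behaviour of solutions to the magneto-hydrodynamics equations, \emph{Math. Ann.} 304 (1996), 717--756.

\bibitem{ST} M. Sermange and R. Temam, Some mathematical questions related to the MHD equations, \emph{Comm. Pure Appl. Math.} 36 (1983), 635--664.

\bibitem{Talenti} G. Talenti, Elliptic equations and rearrangements, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 3 (1976), 697--718.

\end{thebibliography}

\end{document}
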